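\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=2.6cm]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\renewcommand\b{\mathfrak b}
\renewcommand\l{\mathfrak l}
\renewcommand\t{\mathfrak t}
\renewcommand\u{\mathfrak u}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\s{\mathfrak s}
\renewcommand\sl{\mathfrak{sl}}
\newcommand\so{\mathfrak{so}}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\X{\mathfrak X}
\newcommand\A{\mathfrak A}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cT{\mathcal T}
\newcommand\coh{\mathrm H}
\newcommand\Rad{\operatorname{R}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
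\newcommand\rank{\operatorname{rk}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\title{Weight and root lattices of arbitrary homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $G$ be a connected reductive group and $H$ a subgroup. The weight
lattice of $G/H$ depends only on an essential normal subgroup of $H$,
and the root lattice only on an essential ideal of its Lie algebra.
Losev described these essential parts when $H$ is reductive and $G/H$
has rank $\rank G$. We classify them with no assumption on $H$ or on
the rank. They correspond to the orbits of Levi subgroups of $G$ in
explicit modules, each having finitely many orbits.
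\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We work over $\C$. Let $G$ be a connected reductive group with a Borel
subgroup $B$.

An irreducible $G$-variety $X$ has two lattices attached to it. The
{\it weight lattice} $\X_{G,X}$ consists of the weights of
$B$-semiinvariant rational functions. Knop's {\it root lattice}
$\Lambda_{G,X}\subset\X_{G,X}$ is the annihilator of the group of
central automorphisms, see \cite{Kn96}. Both coincide with the lattices
of a general orbit, so one may assume that $X=G/H$. Then the root
lattice depends only on the Lie algebras and is denoted by
$\Lambda(\g,\h)$.

Losev \cite[Theorems 5.1.2, 5.1.3]{L2} computed both lattices under two
hypotheses: $H$ is reductive, and $\X_{G,G/H}$ has rank $\rank G$. He
showed that $\Lambda(\g,\h)$ is determined by the largest {\it
$\Lambda$-essential} ideal of $\h$, listed the $\Lambda$-essential
subalgebras with their lattices, and deduced a description of
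$\X_{G,G/H}$. For other subgroups \cite{L2} provides an algorithm, based
on reductions that go back to Panyushev, but no classification.

In this paper we remove both hypotheses. Call $H$ {\it essential} if no
proper normal subgroup of $H$ has the same weight lattice. Fix a lattice
$\X$ of characters of $B$ and a set $\Pi^p$ of simple roots orthogonal
to it; the latter records the stabilizer of a general $B$-orbit. Let $J$
be the set of simple roots lying in $\X$, and let $M$ be the Levi
subgroup with simple roots $\Pi^p\cup J$. From a table with eleven rows
one reads off a finite set $\Sigma\subset\X$. Let $V(\sigma)$ be the
irreducible $M$-module with lowest weight $\sigma$. Theorem
\ref{Thm:weight} states that the conjugacy classes of essential
subgroups with invariants $(\Pi^p,\X)$ are in bijection with the
$M$-orbits in
$$V=\bigoplus_{\sigma\in\Sigma}V(\sigma).$$
There are finitely many orbits. The weight lattice of an arbitrary
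subgroup is that of its largest essential subgroup. Theorem
\ref{Thm:root} is the counterpart for root lattices: the
$\Lambda$-essential subalgebras correspond to the cases where
$J\cup\Sigma$ generates $\X$, and to the orbits of vectors with all
components nonzero. In particular, $\g$ has only finitely many
$\Lambda$-essential subalgebras up to conjugacy.

Essential subalgebras first appeared in \cite{L1}, where the linear span
of $\X_{G,G/H}$ was found for reductive $H$. Necessary conditions on the
invariants of an arbitrary $G$-variety were given by Knop and Schalke
\cite{KS}. For spherical subgroups there is a complete classification
\cite{Lu,L3,BP}, and their root lattices were computed in \cite{L3}. An
essential subgroup is spherical precisely when $J=\varnothing$, so this
case of our results is not new. For $J\neq\varnothing$ even the
normalizer of an essential subgroup can have arbitrarily large
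complexity. We use the existence theorem for spherical subgroups at one
point of the proof. We do not tabulate which of our subgroups are
reductive.

The proof has two main steps. First, the Lie algebra of an essential
subgroup turns out to be complementary, modulo a reductive subalgebra
determined by $(\Pi^p,\X)$, to the parabolic subalgebra with Levi part
$\m$. Second, the relevant deformations of such complements are
unobstructed. Several of the tools come from earlier work. Brion
\cite{Br} described spherical subalgebras as graphs of linear maps.
Serre relations with lower order terms are familiar from the theory of
coideal subalgebras, see \cite{RV}. Our parametrization is a graded
version of the Kuranishi construction, cf. \cite{Ri}. Bravi and
Cupit-Foutou \cite{BCF} showed that certain moduli schemes of spherical
varieties are affine spaces by bounding the tangent space and then
producing a suitable spherical subgroup, see also \cite{ACF}. We follow
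this plan for the span of the lowest weight vectors of $V$; the rest of
$V$ requires a further argument.

The paper is organized as follows. Section \ref{S:notation} fixes the
notation, and Section \ref{S:known} collects the results that we quote.
Complements to parabolic subalgebras are studied in Section
\ref{S:compl}. The main theorems are stated and proved in Section
\ref{S:main}. Section \ref{S:examples} contains examples and a
comparison with the table of \cite{L2}.

\section{Notation and conventions}\label{S:notation}
{\bf Groups.} Subgroups are closed, but need not be connected. Lie
algebras are denoted by the corresponding German letters. We write
$H^\circ$, $(H,H)$, $Z(H)$, $\Rad_u(H)$ for the identity component, the
commutator subgroup, the center and the unipotent radical of $H$. If $W$
is a module over a reductive group $S$, then $W=W^S\oplus[S,W]$, where
$[S,W]$ is the sum of the nontrivial irreducible submodules.

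{\bf Roots.} We fix a maximal torus $T\subset B$. Let $U=\Rad_u(B)$, let
$\u^-$ be the subalgebra opposite to $\u$, and let $\Pi$ be the set of
simple roots, viewed as a Dynkin diagram. Simple roots $\alpha_i$ and
fundamental weights $\pi_i$ are numbered as in Bourbaki. For
$\gamma\neq0$ the symbol $\g^\gamma$ denotes the corresponding weight
space. For a positive root $\gamma$ we choose $e_\gamma\in\g^\gamma$ and
$f_\gamma\in\g^{-\gamma}$ with $[e_\gamma,f_\gamma]=\gamma^\vee$. The
minimal parabolic subgroup attached to $\alpha\in\Pi$ is
$P_\alpha\supset B$. The support of a combination $\mu$ of simple roots
is $\Supp\mu$, and $\mu\leqslant\nu$ means that $\nu-\mu$ is a sum of
simple roots. We identify $\t$ with $\t^*$ by an invariant symmetric
form $(\cdot,\cdot)$ on $\g$ that is positive definite on the
cocharacter lattice.

{\bf Types.} A {\it type} is a pair $(\Pi^p,\X)$, where
$\Pi^p\subset\Pi$ and $\X$ is a subgroup of the character lattice
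$\X(T)$ orthogonal to $\Pi^p$. Given a type, let $P\supset B$ be the
parabolic subgroup whose Levi subgroup $L\supset T$ has simple roots
$\Pi^p$. Put
$$S=\{l\in L\mid \chi(l)=1\text{ for all }\chi\in\X\}.$$
Then $S=(L,L)(T\cap S)$, and $\X$ is the annihilator of $T\cap S$ in
$\X(T)$.

\section{Known results and constructions}\label{S:known}
\subsection{Introduction}
Here we state the facts on which the proofs rely. They concern the local
structure of homogeneous spaces, central automorphisms, the existence of
spherical subgroups, and gradings of reductive Lie algebras.

\subsection{Local structure and central automorphisms}
\begin{Prop}[{\cite[Section 2]{Kn94}, \cite[Section 4]{Ti}}]\label{Prop:local}
For any subgroup $H\subset G$ there are a type $(\Pi^p,\X)$ and a dense
open $P$-stable subset of $G/H$ that is $P$-isomorphic to $P/S\times Y$,
where $P$ acts trivially on $Y$.
\end{Prop}

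Here $\X=\X_{G,G/H}$, and the stabilizer in $B$ of a general point is
$B$-conjugate to $B\cap S$. This conjugacy class determines
$(\Pi^p,\X)$: consider the image of $B\cap S$ in $B/U$ and that of
$U\cap S$ in $U/(U,U)$. We call $(\Pi^p,\X)$ the {\it type of $H$}. We
say that $H$ is {\it in standard position} if the choices can be made so
that $eH\in\{eS\}\times Y$. In this case $H\cap P=S$, and $S$ acts
trivially on $\g/(\h+\p)$. Every subgroup has a conjugate in standard
position.

A $G$-automorphism of $G/H$ is {\it central} if, for every
$\lambda\in\X_{G,G/H}$, it multiplies all $B$-semiinvariant rational
functions of weight $\lambda$ by one constant. The following facts are
proved in \cite[Sections 5, 6]{Kn96}. Central automorphisms form a
closed subgroup $\A$ of $\operatorname{Hom}(\X_{G,G/H},\C^\times)$, and
$\A$ is central in $N_G(H)/H$. The annihilator $\Lambda(\g,\h)$ of $\A$
in $\X_{G,G/H}$ depends only on $\h$. We denote by $\widetilde H$ the
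preimage of $\A$ in $N_G(H)$.

\begin{Lem}\label{Lem:tilde}
\begin{enumerate}
\item If $H\subset F\subset\widetilde H$, then
$\X_{G,G/F}\supset\Lambda(\g,\h)$, with equality if and only if
$F=\widetilde H$.
\item If $H_1$ is normal in $H$, then
$\widetilde H_1\subset\widetilde H$ and
$\Lambda(\g,\h)\subset\Lambda(\g,\h_1)$. If these lattices are equal,
then $\widetilde H_1$ is normal in $\widetilde H$.
\end{enumerate}
\end{Lem}
\begin{proof}
The lattice $\X_{G,G/F}$ is the annihilator of $F/H\subset\A$, which
gives (1). The group $\widetilde H_1/H_1$ commutes with $H/H_1$, so it
acts on $G/H$, necessarily by central automorphisms. This gives the
inclusions in (2). If the lattices are equal, then (1) yields
$\widetilde H=\widetilde H_1H$.
\end{proof}

\subsection{Spherical subgroups}
Fix a type. The elements of $\Supp\sigma\setminus\Pi^p$ will be called
the {\it white vertices} of $\sigma$. We say that $\sigma$ {\it occurs
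in Table \ref{Tbl:roots}} if its support, its coefficients and its white
vertices are as in one of the rows.

\begin{longtable}{|c|c|c|c|}
\caption{Nonsimple spherical roots}\label{Tbl:roots}\\\hline
N&$\Supp\sigma$&$\sigma$&white vertices\\\hline\endfirsthead\hline
N&$\Supp\sigma$&$\sigma$&white vertices\\\hline\endhead
1&$A_1$&$2\alpha_1$&$\alpha_1$\\\hline
2&$A_1\times A_1$&$\alpha_1+\alpha_1'$&$\alpha_1,\alpha_1'$\\\hline
3&$A_n,\ n\geqslant2$&$\alpha_1+\ldots+\alpha_n$&$\alpha_1,\alpha_n$\\\hline
4&$B_n,\ n\geqslant2$&$\alpha_1+\ldots+\alpha_n$&$\alpha_1,\alpha_n$\\\hline
5&$B_n,\ n\geqslant2$&$2(\alpha_1+\ldots+\alpha_n)$&$\alpha_1$\\\hline
6&$B_3$&$\alpha_1+2\alpha_2+3\alpha_3$&$\alpha_3$\\\hline
7&$C_n,\ n\geqslant3$&$\alpha_1+2(\alpha_2+\ldots+\alpha_{n-1})+\alpha_n$&$\{\alpha_2\}$ or $\{\alpha_1,\alpha_2\}$\\\hline
8&$D_n,\ n\geqslant3$&$2(\alpha_1+\ldots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n$&$\alpha_1$\\\hline
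9&$F_4$&$\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$&$\alpha_4$\\\hline
10&$G_2$&$\alpha_1+\alpha_2$&$\alpha_1,\alpha_2$\\\hline
11&$G_2$&$4\alpha_1+2\alpha_2$&$\alpha_1$\\\hline
\end{longtable}

For $\sigma\in\X$ occurring in the table consider two conditions.
\begin{itemize}
\item[($\Sigma1$)] If $\sigma=2\alpha$ is in row 1, then
$\alpha\notin\X$ and $\langle\X,\alpha^\vee\rangle\subset2\Z$.
\item[($\Sigma2$)] If $\sigma=\alpha+\alpha'$ is in row 2, then
$\langle\X,\alpha^\vee-\alpha'^\vee\rangle=0$.
\end{itemize}

\begin{Prop}\label{Prop:spherical}
Let $\Sigma\subset\X$ be a linearly independent set of elements that
occur in Table \ref{Tbl:roots}, satisfy $(\Sigma1),(\Sigma2)$, and have
pairwise nonpositive scalar products. Then there is a spherical subgroup
$H$ of type $(\Pi^p,\X)$ with $\Q\Lambda(\g,\h)=\Q\Sigma$.
\end{Prop}

Indeed, the primitive element of $\X$ on the ray through $\sigma$ is
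$\sigma$ or, possibly in rows 2, 5, 6, 8, 11, the element $\sigma/2$.
These primitive elements, together with $\X$, $\Pi^p$ and the empty set
of colors of type $a$, form a homogeneous spherical datum
\cite[Definition 30.21]{Ti}. Every such datum comes from a spherical
subgroup \cite{Lu,BP}. The root lattice of a spherical subgroup and its
spherical roots span the same space \cite[Section 6]{Kn96}. Note also
that $\widetilde H=N_G(H)$ for spherical $H$.

\subsection{Theorems of Kostant and Vinberg}
Let $Q\supset B$ be a parabolic subgroup whose Levi subgroup
$M\supset T$ has simple roots $\Pi_M$, and let $\n$ be the nilradical of
the opposite parabolic subalgebra. Let $W_k$ be the set of elements of
length $k$ in the Weyl group having no reduced expression that begins
with $s_\beta$, $\beta\in\Pi_M$. For a reduced expression
$w=s_{\beta_1}\ldots s_{\beta_k}$ put
$$\nu_w=\beta_1+s_{\beta_1}\beta_2+\ldots+
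s_{\beta_1}\ldots s_{\beta_{k-1}}\beta_k.$$

\begin{Prop}[\cite{Ko}]\label{Prop:Kostant}
If $F$ is an irreducible $G$-module with lowest weight $-\lambda$, then
$\coh^k(\n,F)$ is the direct sum of the irreducible $M$-modules with
lowest weights $\nu_w-w\lambda$, $w\in W_k$.
\end{Prop}

\begin{Prop}[\cite{Vi}]\label{Prop:Vinberg}
For a $\Z$-graded semisimple Lie algebra, the connected group
corresponding to the component of degree $0$ has finitely many orbits in
the component of degree $1$.
\end{Prop}

\section{Complements to parabolic subalgebras}\label{S:compl}
\subsection{Introduction}\label{SS:compl_intro}
In this section a type $(\Pi^p,\X)$ is fixed. Put
$$J=\Pi\cap\X,\qquad \Pi_M=\Pi^p\sqcup J,\qquad I=\Pi\setminus\Pi_M.$$
Let $Q,M,\n$ correspond to $\Pi_M$ as above, and let $Q_u=\Rad_u(Q)$.
The {\it degree} of a combination of simple roots is the sum of its
coefficients on $I$. This defines a grading $\g=\bigoplus\g_j$ with
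$\g_0=\m$, and $\g_{-1}$ generates $\n$. Since $J\subset\X$, the group
$S$ is normal in $M$ and acts trivially on the orthogonal complement
$\m'$ of $\s$ in $\m$. We shall often use that
\begin{equation}\label{eq:basic}
\g_{\pm1}^S=0,\qquad\text{and no nonzero element of $\q_u$ normalizes
$\n+\s$.}
\end{equation}
Indeed, a nonzero $M$-submodule of $\g_1$ contains some $e_\alpha$ with
$\alpha\in I$, and $\alpha\notin\X$. An element normalizing $\n+\s$
normalizes its unipotent radical $\n$, and so lies in $\n+\m$.

\begin{defi}\label{Def:Sigma}
Let $\Sigma$ be the set of all $\sigma\in\X$ that occur in Table
\ref{Tbl:roots}, satisfy $(\Sigma1),(\Sigma2)$, and have
$\Supp\sigma\not\subset J$. Put $V=\bigoplus_{\sigma\in\Sigma}V(\sigma)$,
where $V(\sigma)$ is the irreducible $M$-module with lowest weight
$\sigma$. For $v\in V$ let $\Sigma(v)$ be the set of those $\sigma$ for
which the component of $v$ in $V(\sigma)$ is nonzero.
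\end{defi}

The modules $V(\sigma)$ exist by assertion 1 of Lemma \ref{Lem:Sigma}
below.

\begin{defi}
A {\it complement} is an $S$-stable subalgebra $\h\subset\g$, not
assumed to be algebraic, such that $\h+\q=\g$ and $\h\cap\q=\s$.
\end{defi}

Subsection \ref{SS:Sigma} deals with the combinatorics of $\Sigma$. In
Subsection \ref{SS:groups} we pass from complements to subgroups. In
Subsection \ref{SS:cohomology} we bound the space of infinitesimal
deformations of the complement $\n+\s$, and in Subsection
\ref{SS:param} we parametrize all complements by a subset of this space.

\subsection{The set $\Sigma$}\label{SS:Sigma}
\begin{Lem}\label{Lem:Sigma}
\begin{enumerate}
\item If $\sigma\in\Sigma$ and $\beta\in J\cap\Supp\sigma$, then
$\sigma$ is in row 7, $\beta=\alpha_1$ and $(\sigma,\beta)=0$. Every
$\sigma\in\Sigma$ has degree at least $2$.
\item The set $J\cup\Sigma$ is a basis of a root system, and
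$\Pi_M\cup\Sigma$ is linearly independent.
\item If distinct $\sigma,\tau\in\Sigma$ are both nonorthogonal to some
$\beta\in J$, then together they have at least three white vertices.
\item The group $M$ has finitely many orbits in $V$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By the table, a vertex of $\Supp\sigma$ can be orthogonal to $\Pi^p$
only if it is $\alpha_1$ in row 7, or if $\sigma$ is a sum of two
(possibly equal) simple roots. In the latter case, if one summand lies
in $J$, then so does the other, which is excluded. The claim on degrees
is now seen from the table.

Before going on we establish the following.

$(*)$ {\it Let $\sigma\neq\tau$ in $\Sigma$, and let all white vertices
of $\sigma$ lie in $\Supp\tau$. Then $(\sigma,\tau)=0$. Moreover, either
$\sigma=2\alpha$ and $\Supp\tau$ contains a double edge, or $\sigma$ is
in row 6 and $\tau$ is in row 4 with $n=4$.}

An element of $\Sigma$ is orthogonal to $\Pi^p$, so its support consists
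of its white vertices and all components of $\Pi^p$ adjacent to them. In
particular, it is determined by its white vertices. Hence $\tau$ has two
white vertices, and $\Supp\sigma$ is a component of the diagram obtained
from $\Supp\tau$ by deleting one of them. The table leaves two
possibilities. One is $B_3\subset B_4$, where $(\sigma,\tau)=0$. The
other is $\sigma=2\alpha$. Then $\tau$ is not in row 2, by $(\Sigma2)$
applied to $2\alpha\in\X$. So
$|\langle\tau,\alpha^\vee\rangle|\leqslant1$, and this number is zero by
$(\Sigma1)$. Thus $\Supp\tau$ is of type $B_2$ or $C_n$, which proves
$(*)$.

(2) Let us check that $(\sigma,\tau)\leqslant0$ for distinct
$\sigma,\tau\in\Sigma$. This is clear if they have no common white
vertex. By $(*)$, we may assume that each has two white vertices and
exactly one is common. If $\sigma=\alpha+\alpha'$ is in row 2 and
$\alpha'\notin\Supp\tau$, then
$\langle\tau,\alpha^\vee\rangle=\langle\tau,\alpha'^\vee\rangle\leqslant0$.
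If neither element is in row 2, then both are roots of $\g$. Their
difference has coefficients of both signs and is not a root, so again
$(\sigma,\tau)\leqslant0$.

Together with (1), this shows that the elements of $J\cup\Sigma$ form
pairwise nonacute angles. They lie in an open half-space, so they are
linearly independent. They are also orthogonal to $\Pi^p$. It remains to
see that $2(\chi,\sigma)/(\sigma,\sigma)\in\Z$ for $\chi\in\X$ and
$\sigma\in\Sigma$. In rows 3, 4, 7, 9, 10 the element $\sigma$ is a
root. In row 1 the fraction equals $\langle\chi,\alpha_1^\vee\rangle/2$.
In the other rows it equals $\langle\chi,\alpha^\vee\rangle$, where
$\alpha$ is a white vertex.

(3) By (1), $\beta$ lies in neither support. It is adjacent to a white
vertex of each. Suppose that there are at most two white vertices in
all. If $(*)$ applies and $\sigma=2\alpha$, then $(\Sigma1)$ shows that
$\alpha$ and $\beta$ are joined by a second double edge. In the other
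case of $(*)$, the root $\beta$ is adjacent to the short simple root of
$B_4$. Both are impossible in a Dynkin diagram. So $\sigma$ and $\tau$
have one white vertex each, and these are distinct. Since there are no
cycles, the supports are disjoint. By the table and $(\Sigma1)$, each of
the diagrams $\Supp\sigma\cup\{\beta\}$ and $\Supp\tau\cup\{\beta\}$
contains a multiple edge or a branch vertex other than $\beta$. This is
impossible as well.

(4) Grade the semisimple Lie algebra with simple roots $J\cup\Sigma$ by
placing $J$ in degree 0 and $\Sigma$ in degree 1. Its component of
degree 1 is isomorphic to $V$ as a module over the semisimple algebra
with simple roots $J$. By (2), both the center of the component of
degree 0 and the center of $\m$ act by independent scalars on the
summands $V(\sigma)$. Now apply Proposition \ref{Prop:Vinberg}.
\end{proof}

\subsection{From complements to subgroups}\label{SS:groups}
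Call an $S$-stable subalgebra $\h\supset\s$ {\it transversal} if
$\h\cap\q_u=0$ and $S$ acts trivially on $\g/(\h+\q)$. Complements are
transversal, and $M$ preserves transversality. For such $\h$,
(\ref{eq:basic}) gives
$$\g_{-1}\subset[S,\g]=[S,\h]+[S,\q]\subset\h+\q_u.$$
So each $x\in\g_{-1}$ has a unique {\it lift}
$\widetilde x\in\h\cap(x+\q_u)$, and the map $x\mapsto\widetilde x$ is
$S$-equivariant. Let $\h^\flat$ be the subalgebra generated by $\s$ and
all lifts. Then $\h^\flat+\q=\g$. In particular, $\h^\flat=\h$ if $\h$
is a complement.

For $\alpha\in I$ let $c_\alpha(\h)$ be the coefficient of $e_\alpha$ in
$\widetilde f_\alpha$. Then $m\mapsto c_\alpha(\Ad(m)\h)$ is a regular
function on $M$. We call $\h$ {\it even} if
$\langle\X,\alpha^\vee\rangle\subset2\Z$ whenever this function is
nonzero.

\begin{Lem}\label{Lem:even}
Let $H$ be a subgroup with transversal Lie algebra. If
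$mHm^{-1}\cap B\subset S$ for general $m\in M$, then $\h$ is even.
\end{Lem}
\begin{proof}
After conjugation we may assume that $H\cap B\subset S$ and
$c=c_\alpha(\h)\neq0$. We have
$\widetilde f_\alpha\in f_\alpha+ce_\alpha+\Rad_u(\p_\alpha)$, so the
semisimple part of $\widetilde f_\alpha$ is $\Ad(u)(f_\alpha+ce_\alpha)$
for some $u\in\Rad_u(P_\alpha)$. The torus with Lie algebra
$\C(f_\alpha+ce_\alpha)$ contains $t=\alpha^\vee(-1)$. Hence
$utu^{-1}\in H\cap B\subset S$, and $\chi(t)=1$ for all $\chi\in\X$.
\end{proof}

\begin{Prop}\label{Prop:group}
Let $\h$ be a complement.
\begin{enumerate}
\item There is a subgroup $H=SH^\circ$ with Lie algebra $\h$. The group
$(H,H)=(S,H^\circ)$ is connected, and $H=S\cdot(H,H)$.
\item The equality $H\cap Q=S$ holds if and only if $\h$ is even. In
this case $H$ has type $(\Pi^p,\X)$ and is in standard position.
\end{enumerate}
\end{Prop}
We call $H$ the {\it group of} $\h$.
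\begin{proof}
(1) Let $N=N_G(\h)$. If a nonzero element of $\q_u$ normalizes $\h$,
then its component of lowest degree normalizes the associated graded
algebra $\n+\s$, contrary to (\ref{eq:basic}). So the $S$-module
$\operatorname{Lie}N/\h\cong(\operatorname{Lie}N\cap\q)/\s$ embeds into
$\m/\s$ and is trivial. The group $A=(S,N^\circ)$ is closed and
connected, and its Lie algebra is generated by
$[S,\operatorname{Lie}N]=[S,\h]$. This space contains $[\l,\l]$ and all
lifts. Hence $H=SA$ has Lie algebra $\h$, we have $A=(S,H^\circ)$, and
$H/A$ is commutative.

(2) If $H\cap Q=S$, then $\h$ is even by Lemma \ref{Lem:even}. Moreover,
the open orbit $Q/S\subset G/H$ contains the open subset $P/S\times Y$,
where $Y=\exp(\u^-\cap\m')$. This proves the last claim.

Conversely, let $\h$ be even. For $q\in Q$ and $\alpha\in I$ put
$D_q=(P_\alpha\cap qHq^{-1})^\circ$. We claim that
\begin{equation}\label{eq:D}
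BD_q\text{ is dense in }P_\alpha,\qquad B\cap D_q\subset qSq^{-1}.
\end{equation}
Since $Q_u\subset B$ and $M$ preserves evenness, we may assume $q=1$. We
have $\h\cap\p_\alpha=(\s\cap\b)\oplus\C\widetilde f_\alpha$, and the
second summand is an ideal. This gives the density. It is now enough to
show that $\C\widetilde f_\alpha$ is the Lie algebra of a connected
subgroup $D$ with $B\cap D\subset S$.

Put $c=c_\alpha(\h)$. If $c=0$, then $\widetilde f_\alpha$ is nilpotent
and $B\cap D=\{1\}$. Let $c\neq0$. Equivariance of lifts gives
$2\alpha\in\X$, so $\alpha\perp\Pi^p$ and $\widetilde f_\alpha$ commutes
with $[\l,\l]$. Its nilpotent part also commutes with $[\l,\l]$ and lies
in $\h\cap\u\subset[\l,\l]$. So this part is zero, and
$\widetilde f_\alpha=\Ad(u)(f_\alpha+ce_\alpha)$ with
$u\in\Rad_u(P_\alpha)$. Thus $D$ is a torus, and $B\cap D$ is generated
by $utu^{-1}$, where $t=\alpha^\vee(-1)$. By evenness, $t\in S$. Since
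$\alpha(t)=1$, the element $t$ centralizes $D$. Therefore
$t^{-1}utu^{-1}$ is both semisimple and unipotent, whence
$utu^{-1}=t\in S$. This proves (\ref{eq:D}).

Let $\Omega$ be the quotient of $Q\times H$ by the relation
$(qs,h)\sim(q,sh)$, $s\in S$. It is irreducible because $H=SH^\circ$.
The product map $\Omega\to G$ is dominant of finite degree
$[H\cap Q:S]$. For each $\alpha\in\Pi$ let us lift the left
multiplication $P_\alpha\times G\to G$ to a rational map
$P_\alpha\times\Omega\dashrightarrow\Omega$. If $\alpha\in\Pi_M$, we use
the action of $Q$. If $\alpha\in I$, we put
$$(bd,[q,h])\mapsto[bq,\,q^{-1}dq\cdot h],\qquad b\in B,\ d\in D_q.$$
By (\ref{eq:D}), this is well defined on a dense subset. Its graph is
constructible, so in characteristic zero it defines a rational map.

These maps are dominant and can be composed. Let
$s_{\beta_1}\ldots s_{\beta_r}$ be a reduced expression of the longest
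element of the Weyl group. By the Bott--Samelson construction, the
product map
$$R=\exp(\C f_{\beta_1})\times\ldots\times\exp(\C f_{\beta_r})\times B
\longrightarrow G$$
is birational. Restricting the composite map
$R\times\Omega\dashrightarrow\Omega$ to $R\times\{\omega\}$ for a
general $\omega$, we obtain a rational section of $\Omega\to G$. Hence
the degree is 1.
\end{proof}

\subsection{Infinitesimal deformations}\label{SS:cohomology}
Consider the $(\n+\m)$-module $E=\g/(\n+\s)$, identified as an
$M$-module with $\m'\oplus\q_u$. Let
$\cC^k=\operatorname{Hom}_S(\bigwedge^k\n,E)$ be the complex of
$S$-invariant cochains, with differential $d$, and let
$\cT^k=\coh^k(\n,E)^S$ be its cohomology. These are $M$-modules whose
weights lie in $\X$.

\begin{Lem}\label{Lem:weights}
Every lowest weight $\mu$ of $\cT^k$ has one of the following forms:
\begin{itemize}
\item[(K1)] $\mu=\nu_w-w\theta$, where $w\in W_k$ and $\theta$ is zero
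or the highest root of a simple ideal of $\g$;
\item[(K2)] $\mu=\nu_w+\delta$, where $w\in W_{k+1}$ and $\delta$ is
zero, a negative root, or a positive root of $\l$.
\end{itemize}
\end{Lem}
\begin{proof}
There is an exact sequence
$\coh^k(\n,\g)\to\coh^k(\n,E)\to\coh^{k+1}(\n,\n+\s)$. Filtering
$\n+\s$ by degree shows that the last term is a subquotient of
$\coh^{k+1}(\n,\C)\otimes(\n+\s)$. A lowest weight of a tensor product
is the sum of a lowest weight of the first factor and a weight of the
second. Now use Proposition \ref{Prop:Kostant}.
\end{proof}

\begin{Prop}\label{Prop:T1}
The $M$-module $\cT^1$ is multiplicity free. Each of its lowest weights
either lies in $\Sigma$, or equals $2\alpha$, where $\alpha\in I$ and
$\langle\X,\alpha^\vee\rangle\not\subset2\Z$.
\end{Prop}
\begin{proof}
{\it Step 1.} A lowest weight vector of weight $\mu$ in $\cT^1$ is
represented by a cocycle $\varphi$ that is itself a lowest weight
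vector. Extended by zero to $\u^-\cap\m$, it becomes a cocycle of
$\u^-$. So it is determined by the values $\varphi(f_\alpha)$,
$\alpha\in I$. By (\ref{eq:basic}),
$\varphi(f_\alpha)\in\g^{\mu-\alpha}\cap\q_u$. Hence $\mu\geqslant0$,
the degree of $\mu$ is at least 2, and the multiplicity of $\mu$ is at
most
$$r(\mu)=\#\{\alpha\in I\mid\mu-\alpha\text{ is a root}\}.$$
We shall also use the following remark.

$(**)$ {\it If $\mu$ is a root and $\mu-\gamma$ is not a root for any
$\gamma\in\Pi_M$, then the multiplicity is at most $r(\mu)-1$.}

Indeed, in this case $e_\mu$ is a lowest weight vector with weight in
$\X$, so it is $S$-invariant. Its coboundary is nonzero by
(\ref{eq:basic}).

In case (K1) we have $\mu=\alpha-s_\alpha\theta$ with $\alpha\in I$. As
the degree is at least 2, the root $s_\alpha\theta$ is negative. So
$\theta=\alpha$ and $\mu=2\alpha$. From now on we are in case (K2):
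$$\mu=(a+1)\alpha+\beta+\delta,\qquad \alpha\in I,\quad
\beta\in\Pi\setminus\{\alpha\},\quad a=-\langle\beta,\alpha^\vee\rangle,$$
where $a>0$ unless $\beta\in I$.

{\it Step 2.} Suppose $\delta\leqslant0$. Then either $\mu=2\alpha$ and
$r(\mu)=1$, or $\mu=k\alpha+\beta$ with $1\leqslant k\leqslant a+1$.

If $2\leqslant k\leqslant a$, the multiplicity is zero by $(**)$. Let
$k=a+1\geqslant2$. Then $\varphi(f_\beta)=0$ and
$e=\varphi(f_\alpha)\in\g^{a\alpha+\beta}$. Put
$y_j=(\ad f_\alpha)^jf_\beta$. Applying $\varphi$ to the relation
$y_{a+1}=0$ shows that $\s$ contains the element
$$[e,y_a]+[f_\alpha,[e,y_{a-1}]]=(e,y_a)(a\alpha+\beta)+(e,y_a)\alpha
=(e,y_a)\mu.$$
But $\mu\in\X$ is orthogonal to $\s$. So $e=0$, a contradiction.

Let $k=1$, so that $\beta\in I$. If $a>0$, then $\mu$ is in row 3, 4 or
10 and has multiplicity at most one by $(**)$. If $a=0$, write
$\varphi(f_\alpha)=ce_\beta$ and $\varphi(f_\beta)=c'e_\alpha$. The
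relation $[f_\alpha,f_\beta]=0$ gives
$c\beta^\vee-c'\alpha^\vee\in\s$. Pairing with $\mu$, we get $c=c'$. So
$\mu$ is in row 2, has multiplicity one and satisfies $(\Sigma2)$.

{\it Step 3.} In the remaining steps $\delta$ is a positive root of a
component $\Theta$ of $\Pi^p$. A bar denotes restriction to
$\t\cap[\l,\l]$. Since $\overline\mu=0$,
\begin{equation}\label{eq:delta}
\overline\delta=-\overline{\nu_w}=-(a+1)\overline\alpha-\overline\beta.
\end{equation}
As $\nu_w$ is a lowest weight, $\delta$ is a dominant root of $\Theta$.
Recall that a dominant root is a fundamental weight, except for
$\pi_1+\pi_n$ in type $A_n$ and $2\pi_1$ in type $C_n$; here $C_1=A_1$
and $C_2=B_2$.

In this step we assume $\beta\notin\Pi^p$. Then $-\overline\alpha$ and
$-\overline\beta$ are dominant.

Suppose both are nonzero. Then $\alpha$ and $\beta$ are adjacent to
$\Theta$, so $a=0$ and $\beta\in I$. The root $\delta$ is not a
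fundamental weight. Type $C_n$ with $n\geqslant2$ would produce a branch
vertex together with a double edge. So $\Theta$ has type $A_n$, and
$\alpha,\beta$ are attached to its ends and are not longer than its
roots. Thus $\mu$ is in row 3 or 4, and its multiplicity is at most one
by $(**)$.

Suppose $\overline\alpha=0$. Then $\mu-\beta$ has disconnected support,
so $\varphi(f_\beta)=0$. The element
$\varphi(f_\alpha)\in\g^{\mu-\alpha}$ commutes with $[\l,\l]$, because
$f_\alpha$ does. But $\mu-\alpha-\delta=s_\alpha\beta$ is a root. Hence
$\varphi=0$, a contradiction. The case $\overline\beta=0$, $a=0$ is
symmetric to this one.

Suppose $\overline\beta=0$ and $a>0$. By (\ref{eq:delta}), $a=1$, the
diagram $\Theta$ has type $C_n$, and $\overline\alpha=-\pi_1$. Either
$\Supp\mu$ has type $C_{n+2}$, or $\Theta=\{\delta\}$ and
$\alpha,\delta$ are joined by a simple edge. In the first case $\mu$ is
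in row 7. Its multiplicity is at most one: if $\beta\in J$ then
$r(\mu)=1$, and if $\beta\in I$ then $(**)$ applies. In the second case
$\mu-\beta$ is not a root, and
$e=\varphi(f_\alpha)\in\g^{\alpha+\beta+\delta}$ commutes with
$f_\alpha$. The relation $(\ad f_\alpha)^2f_\delta=0$ gives
$2[e,[f_\alpha,f_\delta]]\in\g^\beta\cap(\n+\s)=0$. So $e=0$, a
contradiction.

{\it Step 4.} Finally, let $\beta\in\Pi^p$. Then $a>0$ and
$r(\mu)\leqslant1$.

Suppose $\beta\notin\Theta$. By (\ref{eq:delta}), $\beta$ is dominant in
its component of $\Pi^p$, so this component is $\{\beta\}$. Further,
$a=1$, $\langle\alpha,\beta^\vee\rangle=-1$, the diagram $\Theta$ has
type $C_n$, and $\alpha$ restricts to $-\pi_1$ on $\Theta$. So $\mu$ is
in row 7, or in row 8 with support $D_3$.

Suppose $\beta\in\Theta$, and put $b=-\langle\alpha,\beta^\vee\rangle$.
Then (\ref{eq:delta}) reads
$$\overline\delta=((a+1)b-2)\pi_\beta+
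\sum_{\gamma\in\Theta\setminus\{\beta\}}
|\langle\beta,\gamma^\vee\rangle|\,\pi_\gamma.$$
If $\Theta=\{\beta\}$, then $(a+1)b=4$, and we get row 5 with $n=2$ or
row 11. Let $\Theta\neq\{\beta\}$. If $(a+1)b>2$, then $\delta$ involves
the fundamental weights of two adjacent vertices. So $\Theta$ has type
$A_2$ and $(a,b)=(2,1)$, which is row 6.

Otherwise $a=b=1$, and $2\pi_\beta-\beta$ is a dominant root of
$\Theta$. The type of $\Theta$ is not $G_2$, since $\alpha$ is attached
to it. In types $E$ and $F$, a dominant root is the fundamental weight
of an end vertex whose neighbor is not an end vertex, so these types do
not occur either. In the classical types, the list of dominant roots
shows that $\beta$ is the first vertex of $B_n$, $C_n$ ($n\geqslant2$)
or $D_n$ ($n\geqslant3$), or the short simple root of $B_3$. Types
$B_n$, $D_n$ and the last case give rows 5, 8 and 9. For $C_n$ the
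weight $\mu$ is the highest root of $C_{n+1}$, and its multiplicity is
zero by $(**)$.
\end{proof}

\subsection{Parametrization of complements}\label{SS:param}
The $S$-stable subspaces $\h\subset\g$ with $\h+\q=\g$ and
$\h\cap\q=\s$ are exactly
$$\h(\varphi)=\s\oplus\{x+\varphi(x)\mid x\in\n\},\qquad
\varphi\in\cC^1.$$
Let $p_\varphi:\g\to\m'\oplus\q_u=E$ be the projection along
$\h(\varphi)$. Define $\Phi(\varphi)\in\cC^2$ by
$$\Phi(\varphi)(x,y)=p_\varphi[x+\varphi(x),y+\varphi(y)].$$
Then $\h(\varphi)$ is a complement if and only if $\Phi(\varphi)=0$. The
map $\Phi$ is polynomial and $M$-equivariant, $\Phi(0)=0$, and the
linear part of $\Phi$ is $d$.

Choose $M$-stable decompositions
$$\cC^1=d\cC^0\oplus\cH\oplus\cK,\qquad \cC^2=d\cK\oplus\mathcal R,$$
where $d\cC^0\oplus\cH=\ker d$. Thus $\cH\cong\cT^1$. By
(\ref{eq:basic}), all weights of $\cC^1$ have degree at least 2. Hence
the component of degree $j$ of $\Phi(\varphi)-d\varphi$ depends only on
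the components of $\varphi$ of degrees less than $j$. By induction on
the degree, for each $v\in\cH$ there is a unique
$\varphi_v\in v+\cK$ with $\Phi(\varphi_v)\in\mathcal R$. Put
$$\h_v=\h(\varphi_v),\qquad\kappa(v)=\Phi(\varphi_v).$$
The maps $v\mapsto\varphi_v-v$ and $\kappa$ are polynomial and
$M$-equivariant, and they have no constant or linear terms. Let
$\cH_0\subset\cH$ be the sum of the irreducible submodules with lowest
weights in $\Sigma$. Let $Q_u^S$ be the centralizer of $S$ in $Q_u$.

\begin{Prop}\label{Prop:param}
\begin{enumerate}
\item The map $(u,v)\mapsto\Ad(u)\h_v$ is an $M$-equivariant bijection
from $Q_u^S\times\kappa^{-1}(0)$ onto the set of complements. The
parameter $v$ of a complement $\h(\varphi)$ depends polynomially on
$\varphi$.
\item A complement $\h_v$ is even if and only if $v\in\cH_0$.
\item If $\kappa|_{\cH_0}\neq0$, then its homogeneous term $\kappa_n$ of
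lowest order in $v$ defines a nonzero $M$-homomorphism
$\Sym^n\cH_0\to\cT^2$, and $n\geqslant2$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The group $Q_u^S$ permutes the subspaces $\h(\varphi)$. For
$z\in\g_j^S$, $j>0$, the element $\exp z$ changes $\varphi$ by $-dz$
plus terms of degree greater than $j$. By (\ref{eq:basic}), $d$ maps
$\q_u^S$ isomorphically onto $d\cC^0$. Induction on $j$ shows that there
is a unique element of $Q_u^S$ moving $\varphi$ into $\cH\oplus\cK$, and
that it depends polynomially on $\varphi$. The zeros of $\Phi$ in
$\cH\oplus\cK$ are the $\varphi_v$ with $\kappa(v)=0$.

(2) The components of degree 2 of $\varphi_v$ and $v$ coincide. So
$c_\alpha(\h_v)$ is a linear function of $v$ that depends only on the
component of weight $2\alpha$. By Proposition \ref{Prop:T1}, this weight
can occur in $\cH$ only as a lowest weight. By Step 1 of its proof, the
function is nonzero on the corresponding lowest weight vector. Hence
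$c_\alpha(\h_{mv})\neq0$ for some $m\in M$ if and only if $v$ has a
nonzero component in the submodule with lowest weight $2\alpha$. Now
apply Proposition \ref{Prop:T1} again.

(3) Write $\widetilde x=x+\varphi(x)$ for $x\in\n$, and let $p_\n$ be
the projection to $\n$ along $\q$. Applying $p_\varphi$ to the Jacobi
identity, we get
$$\sum_{\text{cyclic}}\Big(\Phi(\varphi)(p_\n[\widetilde x,\widetilde y],z)
+p_\varphi[\Phi(\varphi)(x,y),\widetilde z]\Big)=0.$$
For $\varphi=\varphi_v$ the term of order $n$ in $v$ of this identity is
$d\kappa_n(v)=0$. It remains to note that $\mathcal R\cap\ker d$ embeds
into $\cT^2$.
\end{proof}

\section{Computation of weight and root lattices}\label{S:main}
\subsection{Introduction}
In this section $G$ is any connected reductive group and $H$ is any
subgroup. Whenever a type is given, the symbols $S,J,Q,M,\Sigma,V$ have
the meaning of Section \ref{S:notation} and Subsection
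\ref{SS:compl_intro}. The stabilizer of $v\in V$ in $M$ is denoted by
$M_v$.

\begin{defi}
A subgroup $H\subset G$ is {\it essential} if
$\X_{G,G/H_1}\neq\X_{G,G/H}$ for every proper normal subgroup $H_1$ of
$H$. An algebraic subalgebra $\h\subset\g$ is {\it $\Lambda$-essential}
if $\Lambda(\g,\h_1)\neq\Lambda(\g,\h)$ for every proper algebraic ideal
$\h_1$ of $\h$.
\end{defi}

The second notion is that of \cite{L2} with the restrictions on $\g$,
$\h$ and the rank omitted.

\begin{Thm}\label{Thm:weight}
Let $(\Pi^p,\X)$ be any type. There is a family of subgroups $H_v$,
$v\in V$, such that $QH_v$ is open in $G$, $Q\cap H_v=S$, and the
following assertions hold.
\begin{enumerate}
\item The essential subgroups of type $(\Pi^p,\X)$ are exactly the
conjugates of the groups $H_v$. In particular, $\X_{G,G/H_v}=\X$.
\item The groups $H_v$ and $H_{v'}$ are conjugate if and only if
$v'\in Mv$. The number of conjugacy classes is finite, and
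$N_G(H_v)=H_vM_v$.
\item Every subgroup $H\subset G$ has a unique essential normal subgroup
$H^{ess}$ with $\X_{G,G/H^{ess}}=\X_{G,G/H}$. It has the same type as
$H$ and contains all subgroups of $H$ that are essential in $G$.
\item The subgroups of type $(\Pi^p,\X)$ are exactly the conjugates of
the groups $H_vK$, where $S\subset K\subset M_v$ and $K/S$ acts on the
full flag variety of $M/S$ with trivial general stabilizer.
\end{enumerate}
\end{Thm}

We shall see that $\cH_0\cong V$ and that $H_v$ is the group of the
complement $\h_v$ of Subsection \ref{SS:param}. So its Lie algebra is
obtained from $v$ by solving finitely many linear systems. Put
$H_v'=(H_v,H_v)$.

\begin{Thm}\label{Thm:root}
\begin{enumerate}
\item The conjugacy classes of $\Lambda$-essential subalgebras of $\g$
are in bijection with the triples $(\Pi^p,\X,Mv)$, where $(\Pi^p,\X)$ is
a type with $\X=\Z(J\cup\Sigma)$, and $Mv\subset V$ is an orbit with
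$\Sigma(v)=\Sigma$. The subalgebra corresponding to a triple is $\h_v'$,
and $\Lambda(\g,\h_v')=\X$. The number of classes is finite.
\item Every algebraic subalgebra $\h\subset\g$ has a unique
$\Lambda$-essential ideal with the same root lattice as $\h$. This ideal
contains all $\Lambda$-essential ideals of $\h$.
\end{enumerate}
\end{Thm}

The root lattice of a $G$-variety equals that of its general orbit
\cite[Theorem 5.9]{Kn96}. So we obtain the following.

\begin{Cor}
A lattice $\X\subset\X(T)$ is the root lattice of some irreducible
$G$-variety if and only if $\X=\Z(J\cup\Sigma)$ for some type
$(\Pi^p,\X)$.
\end{Cor}

In Subsection \ref{SS:ess} we show that the essential subgroups are the
groups of even complements. The two theorems are proved in Subsections
\ref{SS:proof1} and \ref{SS:proof2}.

\subsection{The essential part of a subgroup}\label{SS:ess}
\begin{Prop}\label{Prop:flat}
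Let $H$ be a subgroup of type $(\Pi^p,\X)$ in standard position. Then
$\h$ is transversal, and $\h^\flat$ is an even complement.
\end{Prop}
\begin{proof}
Transversality is clear. For general $m\in M$ the point $mH$ lies in the
open subset of Proposition \ref{Prop:local}. Its stabilizer in $P$
contains $S$ and is conjugate to $S$, so
\begin{equation}\label{eq:general}
mHm^{-1}\cap P=S.
\end{equation}
By Lemma \ref{Lem:even}, $\h$ is even. So is $\h^\flat$, which has the
same lifts. It remains to prove that
$\dim\h^\flat\leqslant\dim\s+\dim\n$.

Let $\h^{(j)}$ be the span of $\s$ and all Lie monomials of length at
most $j$ in the lifts. This is a Lie algebra filtration of $\h^\flat$.
The algebra $\bigoplus_{j\geqslant1}\h^{(j)}/\h^{(j-1)}$ is the quotient
of the free Lie algebra $\mathcal L$ on the space $\g_{-1}$ by an ideal
$\mathcal I(\h)$. Clearly, $\mathcal I(\Ad(m)\h)=m\mathcal I(\h)$ for
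$m\in M$.

The semidirect product $(\u^-\cap\m)\ltimes\mathcal L$ is generated by
the $f_\gamma$, $\gamma\in\Pi$. Consider its Serre elements
$$r_{\alpha\beta}=(\ad f_\alpha)^{a+1}f_\beta,\qquad
\alpha\neq\beta,\quad a=-\langle\beta,\alpha^\vee\rangle.$$
They vanish if $\alpha\in\Pi_M$, and also if $\beta\in\Pi_M$ and $a=0$.
In the other cases $r_{\alpha\beta}$ is an element of $\mathcal L$ of
some length $j\geqslant2$. We claim that it lies in $\mathcal I(\h)$.

The space
$\mathfrak y=\p_\alpha\oplus\bigoplus_{k=0}^a\g^{-\beta-k\alpha}$ is a
$\p_\alpha$-module. The quotient $\mathfrak y/\p_\alpha$ is the
irreducible $\sl_2$-module of dimension $a+1$, and
$\widetilde f_\alpha$ acts on it as $z=f_\alpha+c_\alpha(\h)e_\alpha$.
Define elements $y_k\in\h\cap\mathfrak y$ by the rule
$y_{k+1}=[\widetilde f_\alpha,y_k]$. We start from
$y_0=\widetilde f_\beta$ if $\beta\in I$, from $y_0=f_\beta$ if
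$\beta\in\Pi^p$, and from the lift $y_1$ of $[f_\alpha,f_\beta]$ if
$\beta\in J$. Then $y_k\equiv z^kf_\beta$ modulo $\p_\alpha$. The
element $y_{a+1}$ represents the image of $r_{\alpha\beta}$ in
$\h^{(j)}/\h^{(j-1)}$, and $y_k\in\h^{(j-1)}$ for $k\leqslant a$.

If $\beta\in J$, then by evenness either $c_\alpha(\h)=0$ or $a$ is
even. In both cases $\det z=0$, so the characteristic polynomial of $z$
has no constant term. Thus for any $\beta$ the Cayley--Hamilton theorem
shows that $y_{a+1}$ is congruent modulo $\p_\alpha$ to a linear
combination of those $y_k$, $k\leqslant a$, that have been defined.
Since
$\h\cap\p_\alpha=(\s\cap\b)+\C\widetilde f_\alpha\subset\h^{(1)}$, we
get $y_{a+1}\in\h^{(j-1)}$, as claimed.

By (\ref{eq:general}), this argument applies to $\Ad(m)\h$ for general
$m$. Hence $\mathcal I(\h)$ contains the ideal $\mathcal I_0$ generated
by the $M$-orbits of all $r_{\alpha\beta}$. The generators of
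$(\u^-\cap\m)\ltimes(\mathcal L/\mathcal I_0)$ satisfy the Serre
relations, so this algebra is a quotient of $\u^-$. Therefore
$\dim\h^\flat/\s\leqslant\dim\mathcal L/\mathcal I_0\leqslant\dim\n$.
\end{proof}

For a subgroup $H$ consider those subgroups that contain the stabilizers
$H_y$ for all $y$ in some dense open subset of $G/B$. Their class is
closed under finite intersections and under conjugation by $H$. So it
has a smallest member $H^{ess}$, which is normal in $H$. The groups $H$
and $H^{ess}$ have the same general stabilizers on $G/B$, hence the same
type. It is also clear that $(H^{ess})^{ess}=H^{ess}$, and that
$F^{ess}\subset H^{ess}$ for any subgroup $F\subset H$.

\begin{Cor}\label{Cor:ess}
The group $H^{ess}$ is the smallest normal subgroup of $H$ with the same
weight lattice as $H$. If $H$ is in standard position, then $H^{ess}$ is
the group of $\h^\flat$.
\end{Cor}
\begin{proof}
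We may assume that $H$ is in standard position. Let $H_1\subset H$ be
the group of $\h^\flat$. By Proposition \ref{Prop:group}, it has the
same type as $H$. So for general $g$ the groups
$B\cap gH_1g^{-1}\subset B\cap gHg^{-1}$ are conjugate, and therefore
equal. Thus $H^{ess}\subset H_1$.

It remains to show that a normal subgroup $F\subset H$ with weight
lattice $\X$ contains $H_1=S\cdot(S,H_1^\circ)$. For this it is enough
that $S\subset F$. The condition $S\subset gFg^{-1}$ on a point
$gH\in\{eS\}\times Y$ is closed, so we may assume that $eH$ is a general
point of this set. Then $B\cap F$ projects onto $T\cap S\subset B/U$,
that is, $B\cap S=(B\cap F)(U\cap L)$. Hence $S/(S\cap F)$ is a quotient
of $(L,L)$ with a unipotent Borel subgroup. Such a group is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:weight}}\label{SS:proof1}
By Corollary \ref{Cor:ess}, a subgroup $H$ is essential if and only if
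$H=H^{ess}$. Assertion 3 follows from this corollary and the remarks
preceding it.

{\it Step 1. Reduction to the equalities $\cH_0\cong V$ and
$\kappa|_{\cH_0}=0$.} For $v\in\cH_0$ with $\kappa(v)=0$ let $H_v$ be
the group of $\h_v$. By Propositions \ref{Prop:group} and
\ref{Prop:param}, $Q\cap H_v=S$. By the same propositions and Corollary
\ref{Cor:ess}, the conjugates of these groups are exactly the essential
subgroups of type $(\Pi^p,\X)$.

Suppose $gH_vg^{-1}=H_{v'}$. Then $QgH_v=QH_{v'}g$ is open in $G$, so
$g=qh$ with $q\in Q$, $h\in H_v$. The element $q$ normalizes
$Q\cap H_v=Q\cap H_{v'}=S$. Write $q=um$ with $u\in Q_u$, $m\in M$. Then
$(u,S)\subset Q_u\cap S=\{1\}$ and $\Ad(u)\h_{mv}=\h_{v'}$. Proposition
\ref{Prop:param} gives $u=1$ and $v'=mv$. This proves the conjugacy
criterion and the equality $N_G(H_v)=H_vM_v$.

If $H^{ess}=H_v$, it follows that $H=H_vK$ with $S\subset K\subset M_v$.
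For any group of this form the open $Q$-orbit in $G/H$ is $Q/K$. The
stabilizer in $B$ of its point $umK$ is conjugate to $B\cap mKm^{-1}$,
which contains $B\cap S$. So $H$ has type $(\Pi^p,\X)$ exactly under the
condition in assertion 4.

In view of assertion 4 of Lemma \ref{Lem:Sigma}, it remains to prove the
two equalities. By Proposition \ref{Prop:T1}, we may regard $\cH_0$ as a
submodule of $V$. Let $V_{low}\subset V$ be the span of the lowest
weight vectors.

{\it Step 2. We have $\cH_0=V$, and $\kappa$ vanishes on $V_{low}$.} By
Lemma \ref{Lem:Sigma} and Proposition \ref{Prop:spherical}, there is a
spherical subgroup $H$ of type $(\Pi^p,\X)$ whose root lattice $\Lambda$
spans $\Q\Sigma$. The group $\widetilde H/H$ is diagonalizable, so $H$
and $\widetilde H$ have the same unipotent elements. Hence
$\widetilde H$ has type $(\Pi^p,\Lambda)$. Put $\widetilde H$ in
standard position. Then $BH$ is open and $H\cap P\subset L$, so $H$ is
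in standard position too. It is normalized by the annihilator
$T_0\subset T$ of $\Lambda$.

The Lie algebra of $H^{ess}$ is $\Ad(u)\h_v$ for unique $u\in Q_u^S$ and
$v\in\cH_0$, and $\kappa(v)=0$. By uniqueness, $T_0$ fixes $u$ and $v$.
After conjugating $H$ we may assume $u=1$. The weights of $V(\sigma)$
lie in $\sigma+\Z J$, and $J\cup\Sigma$ is linearly independent. Since
$v$ is $T_0$-fixed, it follows that $v\in V_{low}$.

By Step 1, $\h=\h_v+\mathfrak k$, where $\mathfrak k=\h\cap\m'$. The
space $\mathfrak k$ is $T_0$-stable and $\mathfrak k\cap\t=0$. The roots
of $\m'$ have distinct nontrivial restrictions to $T_0$, because
$\Z J\cap\Lambda=0$. So $\mathfrak k$ is a sum of root spaces. Therefore
the stabilizer $T_v$ of $v$ in $T$ normalizes $\h$, and
$$\rank\X-\#\Sigma(v)=\dim T_v/(T\cap S)\leqslant
\dim N_G(H^\circ)/H^\circ=\rank\X-\#\Sigma.$$
Thus $\Sigma(v)=\Sigma$. So $\cH_0=V$, and the orbit
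$Tv\subset\kappa^{-1}(0)$ is dense in $V_{low}$.

{\it Step 3. If $2\alpha\in\Sigma$, $\alpha\in\Pi$, then $\kappa$
vanishes on $V(2\alpha)$.} Both $\alpha$ and $J$ are orthogonal to
$\Pi^p$. By $(\Sigma1)$, any neighbor $\beta\in J$ of $\alpha$ satisfies
$\langle\beta,\alpha^\vee\rangle=-2$. So the component of $\alpha$ in
$\Pi_M\cup\{\alpha\}$ has type $B_k$, $k\geqslant1$, with $\alpha$ as
the short simple root. Identify the corresponding simple subalgebra with
$$\so_{2k+1}=\textstyle\bigwedge^2(W\oplus\C x_0\oplus W^*),$$
so that its intersection with $\q$ is the stabilizer of the maximal
isotropic subspace $W$. For $b\in\Sym^2W$ let $W_b$ be the graph of
$b:W^*\to W$, and put
\begin{equation}\label{eq:so}
\mathfrak a_b=\textstyle\bigwedge^2(\C x_0\oplus W_b).
\end{equation}
This is a subalgebra of $\so_{2k+1}$ complementary to the stabilizer of
$W$. An element $s\in S$ acts on $\so_{2k+1}\cap\g_j$ by $\alpha(s)^j$,
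where $\alpha(s)=\pm1$, so $\mathfrak a_b$ is $S$-stable. The sum of
$\s$, $\mathfrak a_b$ and the root spaces of $\n$ outside $\so_{2k+1}$
is therefore a complement. Let $v(b)\in\kappa^{-1}(0)$ be its parameter.

The vector $v(b)$ is fixed by the kernel of $\alpha$ in $Z(M)$. By
Proposition \ref{Prop:T1} and assertion 2 of Lemma \ref{Lem:Sigma},
$2\alpha$ is the only lowest weight of $\cH$ in
$\Z(\Pi_M\cup\{\alpha\})$. Hence $v(b)\in V(2\alpha)$. The map
$b\mapsto v(b)$ is polynomial and $M$-equivariant, and its source and
target both have degree 2. So it is linear. For nondegenerate $b$ the
subalgebra $\mathfrak a_b=\so_{k+1}$ is reductive, so our complement is
not conjugate to $\n+\s$ and $v(b)\neq0$. Thus the map is onto
$V(2\alpha)$.

{\it Step 4. The map $\kappa$ vanishes on $V$.} Assume the contrary. By
Proposition \ref{Prop:param}, the homomorphism
$\kappa_n:\Sym^nV\to\cT^2$ is nonzero on some lowest weight vector
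$$\xi\in\bigotimes_{\sigma\in\Sigma}\Sym^{n_\sigma}V(\sigma),\qquad
\sum n_\sigma=n\geqslant2.$$
Its weight is $\mu=\sum n_\sigma\sigma+\eta$, where $\eta$ is a sum of
elements of $J$. If $\eta=0$, then $\xi\in\Sym^nV_{low}$, contrary to
Step 2. So $\eta\neq0$. Say that $\sigma$ is {\it involved} if
$n_\sigma>0$. We shall show that the only involved element is of the
form $2\alpha$, which contradicts Step 3. Apply Lemma \ref{Lem:weights}
to $\mu$.

In case (K1) we have $w=s_\alpha s_\beta$ with $\alpha\in I$. Since
$\mu\geqslant0$, its support lies in $\{\alpha,\beta\}$. So $\beta\in J$,
and only $2\alpha$ can be involved.

Consider case (K2). Here $w=s_\alpha s_\beta s_\gamma$ with
$\alpha\in I$, possibly $\gamma=\alpha$, and
$$\mu=\nu_w+\delta,\qquad
\nu_w=\alpha+s_\alpha\beta+s_\alpha s_\beta\gamma.$$
Outside $\Pi^p$ the coefficients of $\mu$ do not exceed those of
$\nu_w$. In particular, $\Gamma=\{\alpha,\beta,\gamma\}$ meets $J$ and
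contains the white vertices of all involved elements. We claim that
\begin{equation}\label{eq:claim}
\Gamma\cap\Pi^p=\varnothing,\qquad \Supp\mu\cap I=\{\alpha\}.
\end{equation}
This is clear if $\beta,\gamma\in J$. Otherwise
$\Gamma\cap J=\{\beta_0\}$ and $\eta=l\beta_0$ with $l\geqslant1$. Then
$\xi\in\bigotimes\Sym^{n_\sigma}V'(\sigma)$, where $V'(\sigma)$ is the
module generated by the lowest weight vector of $V(\sigma)$ over the
subalgebra $\sl_2$ of $\beta_0$. By assertions 1 and 3 of Lemma
\ref{Lem:Sigma}, $V'(\sigma)$ is nontrivial for at most one involved
element. As $l>0$, there is exactly one, say $\sigma_0$. A symmetric
power $\Sym^jV'(\sigma_0)$ can have the lowest weight
$j\sigma_0+l\beta_0$ with $l>0$ only if $j\geqslant2$ and $l\geqslant2$.
Thus $n_{\sigma_0}\geqslant2$, and the coefficient of $\beta_0$ in
$\nu_w$ is at least 2.

If $\gamma\neq\alpha$, the coefficient of $\gamma$ in $\nu_w$ is 1. The
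coefficient of $\beta$ is $1-\langle\gamma,\beta^\vee\rangle$. Hence
$\beta_0=\beta$, and $\gamma$ is adjacent to $\beta$. Since
$J\perp\Pi^p$, we get $\gamma\in I$. Suppose that $\gamma\neq\alpha$ and
that $\gamma$ lies in the support of an involved element $\tau$. The
coefficient of $\gamma$ in $\mu$ is at most 1. So $n_\tau=1$, and, as
the degree of $\tau$ is at least 2, its white vertices are $\alpha$ and
$\gamma$. Then $\beta\notin\Supp\tau$ and $(\tau,\beta)<0$, that is,
$\tau=\sigma_0$. This contradicts $n_{\sigma_0}\geqslant2$ and proves
(\ref{eq:claim}).

Since $\Pi_M\cup\Sigma$ is linearly independent, (\ref{eq:claim}) shows
that only one element $\sigma$ is involved. So $\mu=n\sigma+\eta$. If
$\Supp\sigma$ meets $\Pi^p$, then by (\ref{eq:claim}) $\delta$ is a
positive root of $\l$ with all coefficients divisible by $n$. This is
impossible. So $\Supp\sigma$ does not meet $\Pi^p$, and assertion 1 of
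Lemma \ref{Lem:Sigma} gives $\sigma=2\alpha$. The theorem is proved.
\qed

\subsection{Proof of Theorem \ref{Thm:root}}\label{SS:proof2}
For a type and a vector $v\in V$ put
$$\Lambda_v=\Z(J\cup\Sigma(v))\subset\X,\qquad Z_v=Z(M)\cap M_v.$$
Thus $Z_v$ is the annihilator of $\Pi_M\cup\Sigma(v)$ in $T$.

\begin{Lem}\label{Lem:root}
If $H_v'\subset F\subset N_G(H_v)$, then $Z_v\subset\widetilde F$ and
$\Lambda(\g,\mathfrak f)\subset\Lambda_v$. Moreover,
$\Lambda(\g,\h_v')=\Lambda(\g,\h_v)=\Lambda_v$.
\end{Lem}
\begin{proof}
Since $H_v=H_v'S$, we have $N_G(H_v)=H_v'M_v$. So $F=H_v'K$, where
$K=F\cap M=F\cap Q$. The orbit $Q/K$ is open in $G/F$, and
$\C(G/F)^{Q_u}=\C(M/K)$. The group $Z_v$ normalizes $F$. It is central
in $M$, so its right action on $M/K$ is given by left translations. Thus
$Z_v$ acts on $G/F$ by central automorphisms, and
$\Lambda(\g,\mathfrak f)\subset\Z\Pi^p\oplus\Lambda_v$. The normal
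subgroup $(L,L)$ of $M$ lies in $K$, so $\X_{G,G/F}$ is orthogonal to
$\Pi^p$. Hence $\Lambda(\g,\mathfrak f)\subset\Lambda_v$.

Now let $F=H_v$. A central automorphism of $G/H_v$ is the right
translation by some $m\in M_v$. It acts trivially on $\C(G/H_v)^B$,
which is the function field of the flag variety of $M/S$. So the image
of $m$ in $M/S$ is central, that is, $m\in Z_vS$. Therefore
$\Lambda(\g,\h_v)=\Lambda_v$. Finally,
$\Lambda(\g,\h_v)\subset\Lambda(\g,\h_v')\subset\Lambda_v$ by Lemma
\ref{Lem:tilde}.
\end{proof}

Let $\h$ be an algebraic subalgebra and $H$ the corresponding connected
subgroup. Let $(\Pi^p,\X)$ be the type of $\widetilde H$, so that
$\X=\Lambda(\g,\h)$. By Theorem \ref{Thm:weight}, after conjugation we
have $\widetilde H^{ess}=H_v$. Since $\widetilde H/H$ is commutative,
$H_v'\subset H\subset N_G(H_v)$. Lemma \ref{Lem:root} gives
$$\X=\Lambda_v=\Lambda(\g,\h_v').$$
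As $J\cup\Sigma\subset\X$ is linearly independent, we get
$\Sigma(v)=\Sigma$ and $\X=\Z(J\cup\Sigma)$.

Let $H_1$ be a connected normal subgroup of $H$ with
$\Lambda(\g,\h_1)=\X$. By Lemma \ref{Lem:tilde}, $\widetilde H_1$ is a
normal subgroup of $\widetilde H$ with weight lattice $\X$. So it
contains $H_v$ by Corollary \ref{Cor:ess}, and hence $H_1\supset H_v'$.
We have shown that {\it $\h_v'$ is the smallest algebraic ideal of $\h$
with the same root lattice}. In particular, a $\Lambda$-essential
subalgebra $\h$ equals $\h_v'$ and comes from a triple as in
assertion 1.

Conversely, take such a triple and put $H=H_v'$. By Lemma
\ref{Lem:root}, $\Lambda(\g,\h)=\X$. Further,
$S=(L,L)(S\cap Z(L))\subset(L,L)Z_v$, whence
$H\subset H_v\subset HZ_v\subset\widetilde H$. Assertion 1 of Lemma
\ref{Lem:tilde} yields
\begin{equation}\label{eq:recover}
\widetilde{H_v'}=H_v.
\end{equation}
By the previous paragraph, $\h_v'$ is $\Lambda$-essential. By
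(\ref{eq:recover}) and Theorem \ref{Thm:weight}, its conjugacy class
determines the triple. There are finitely many triples, since
$J\cup\Sigma$ is a subset of a finite set depending only on $G$. This
proves assertion 1.

We have also obtained the existence in assertion 2. The uniqueness
follows from the minimality of $\h_v'$. Finally, let $\h_1$ be any
$\Lambda$-essential ideal of an algebraic subalgebra $\h$, and let
$H_1\subset H$ be the corresponding connected subgroups. By
(\ref{eq:recover}), the group $\widetilde H_1$ is essential and
$H_1=(\widetilde H_1,\widetilde H_1)$. By Lemma \ref{Lem:tilde},
$\widetilde H_1\subset\widetilde H$, so
$\widetilde H_1\subset\widetilde H^{ess}=H_v$. Hence
$\h_1\subset\h_v'$. \qed

\section{Examples}\label{S:examples}
{\it Example 1. Reductive subalgebras with $G/H$ of rank $\rank G$.} For
all fifteen entries of \cite[Table 5.1]{L2} we have $\Pi^p=\varnothing$.
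Their lattices are $\Z(J\cup\Sigma)$, with $J$ and $\Sigma$ as in Table
\ref{Tbl:compare}. (In entry 6 of that table the summation index should
start at $0$.) The first row accounts for the nine entries in which $\h$
is the fixed point algebra of a Weyl involution $\vartheta$.

\begin{longtable}{|c|c|c|c|}
\caption{The lattices of \cite{L2}}\label{Tbl:compare}\\\hline
$(\g,\h)$&$J$&$\Sigma$&$V$\\\hline\endfirsthead\hline
$(\g,\h)$&$J$&$\Sigma$&$V$\\\hline\endhead
$(\g,\g^\vartheta)$&$\varnothing$&$2\Pi$&$\C^{\rank\g}$\\\hline
$(\sl_{2n+1},\sl_{n+1})$&$\Pi\setminus\{\alpha_n,\alpha_{n+1}\}$&$\alpha_n+\alpha_{n+1}$&$\C^n\otimes\C^n$\\\hline
$(\sl_{2n+1},\mathfrak{sp}_{2n})$&$\varnothing$&all $\alpha_i+\alpha_{i+1}$&$\C^{2n-1}$\\\hline
$(\so_{2n+1},\so_{n+1})$&$\Pi\setminus\{\alpha_n\}$&$2\alpha_n$&$\Sym^2\C^n$\\\hline
$(\so_{2n+1},\mathfrak{gl}_n)$&$\varnothing$&$2\alpha_n$, all $\alpha_i+\alpha_{i+1}$&$\C^n$\\\hline
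$(\mathfrak{sp}_{2n},\sl_n)$&$\alpha_n$&$2\alpha_1,\ldots,2\alpha_{n-1}$&$\C^{n-2}\oplus\Sym^2\C^2$\\\hline
$(F_4,C_3)$&$\alpha_1,\alpha_2$&$2\alpha_3,2\alpha_4$&$\Sym^2\C^3\oplus\C$\\\hline
\end{longtable}

For instance, the lattice in the fourth row belongs to exactly $n$
conjugacy classes of $\Lambda$-essential subalgebras. They are
represented by the algebras (\ref{eq:so}) with $b$ of rank
$1,\ldots,n$. Only the last of them is reductive.

{\it Example 2. Smaller rank.} Let $G=F_4$ and
$\Pi^p=\{\alpha_1,\alpha_2\}$, and let $\X$ be generated by $\alpha_4$
and $\sigma=\alpha_1+2\alpha_2+3\alpha_3$. Then $J=\{\alpha_4\}$,
$\Sigma=\{\sigma\}$ and $S=\operatorname{SL}_3$, and $V$ is the space of
binary cubic forms. Its three nonzero orbits give three
$\Lambda$-essential subalgebras of dimension 28 with root lattice $\X$.

{\it Example 3. Large complexity.} Let
$G=\operatorname{SL}_{k(n+1)-1}$ with $k,n\geqslant2$, and let
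$\Pi^p=\varnothing$. Let $\X$ be generated by the roots
$\varepsilon_i-\varepsilon_j$ with $i,j$ not divisible by $n+1$. Then
$J$ consists of $k$ diagrams of type $A_{n-1}$, and
$$\Sigma=\{\alpha_{j(n+1)-1}+\alpha_{j(n+1)}\mid 1\leqslant j<k\}.$$
The module $V$ is the space of representations of the equioriented
quiver $A_k$ with dimension vector $(n,\ldots,n)$. The essential
subgroups of this type correspond to the isomorphism classes of such
representations. For $v$ in the open orbit, $\dim M_v/S=n^2-1$, while
the flag variety of $M/S$ has dimension $kn(n-1)/2$. So general
$B$-orbits in $G/N_G(H_v)$ have codimension at least $kn(n-1)/2-n^2+1$,
which is unbounded as $k$ grows.

\end{document}
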